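\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Lie algebras and the pentagon equation]{A characterisation of Lie algebras\\ via the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using only linear algebra, of the theorem of Dotsenko and Garc\'ia-Mart\'inez that Lie algebras form the only non-trivial Nielsen--Schreier variety of non-associative algebras in which squares of ideals are ideals.
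\end{abstract}

\maketitle

\section{Introduction}

Several properties are now known to single out Lie algebras among varieties of non-associative algebras. Two of them are categorical: the existence of algebraic exponents~\cite{GV}, and the representability of representations~\cite{GTVV} (see~\cite{Man} for recent progress on the latter in the case of several operations). A third characterisation, phrased in terms of ideals and subalgebras, was found by Dotsenko and Garc\'ia-Mart\'inez~\cite{DG}. All three were obtained with the help of a computer. The purpose of this note is to give an elementary proof of the third one, which reads as follows.

\begin{itheorem}
Let $\M$ be a non-trivial variety of non-associative algebras over a field of characteristic zero. Assume that
\begin{itemize}
\item all subalgebras of free algebras of $\M$ are free, and
\item in each algebra of $\M$, the square of an ideal is an ideal.
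\end{itemize}
Then $\M$ is the variety of all Lie algebras.
\end{itheorem}

Varieties with the first property are called Nielsen--Schreier varieties. That Lie algebras form one is a theorem of Shirshov~\cite{Shi} and Witt~\cite{Witt}; the general theory was developed in~\cite{Lew,Umi,DU}, among other works. Varieties with the second property are called 2-varieties, and their study was begun by Anderson~\cite{And} and Zwier~\cite{Zwi}.

The proof in~\cite{DG}, which is the only earlier one known to us, combines Umirbaev's theorem on universal multiplicative enveloping algebras~\cite{Umi} with Gr\"obner bases for shuffle operads. After a case analysis, it arrives at $37$ polynomial equations in $16$ unknowns, and a computer algebra system shows that they have no solution. We keep two ideas of that proof: left combs must be linearly independent, and one should compare two ways of rewriting a monomial of degree four. However, we never write down the coefficients. We regard the rule for moving brackets as a linear operator $W$ on $E\otimes E$, where $E$ is the space of bilinear operations of $\M$. The comparison in degree four then says that $W$ satisfies the pentagon equation. This yields subspaces of $E$ of consecutive dimensions $d$ and $d+1$ which are stable under $W$ in a suitable sense, while permuting three variables shows that $\dim E$ divides the squared dimension of each stable subspace. Hence $\dim E=1$ and $W=1$, which gives the Jacobi identity.

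The pentagon goes back to Mac Lane~\cite{ML}. Its finite-dimensional solutions were related to Hopf algebras by Baaj and Skandalis~\cite{BS} and, over any field, by Davydov~\cite{Dav} and Militaru~\cite{Mil}. We borrow the first step of their construction, and prove it in full. No result of~\cite{DG} or~\cite{Umi} is used.

The note has three further sections. Section~\ref{sec:recoll} fixes the notation. In Section~\ref{sec:analysis} we construct $W$ and derive the pentagon equation. In Section~\ref{sec:proof} we show that $\dim E=1$ and deduce the main result, Theorem~\ref{th:main}; we also note that the argument covers infinite fields of any characteristic and any finite number of bilinear operations.

\section{Conventions and recollections}\label{sec:recoll}

An algebra is a vector space with a bilinear product over a field $\Bbbk$ of characteristic zero. For a subspace $I$ of an algebra, $I^2$ is the span of all products of two elements of~$I$. Throughout, $\M$ is a \emph{non-trivial} variety, that is, one in which $x_1x_2=0$ is not an identity, and $F(X)$ is its free algebra on a set $X$. As usual in characteristic zero, $F(X)$ is graded by multidegree, and $\M$ is determined by its multilinear identities.

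\subsection{Bilinear operations}

Let $\calO(n)$ be the multilinear component of $F(x_1,\ldots,x_n)$, and put
\[
E=\calO(2),\qquad m=\dim E.
\]
The space $E$ is spanned by $x_1x_2$ and $x_2x_1$, so $m$ is $1$ or $2$. Each $e\in E$ defines a bilinear operation $a*_eb$ on every algebra of $\M$. The opposite operation $\bar e$ is given by $a*_{\bar e}b=b*_ea$, and $\bar D$ denotes the image of a subspace $D\subseteq E$ under $e\mapsto\bar e$.

A bracketed string of indices between angle brackets denotes the span of all products of that shape, with arbitrary operations from $E$. For example, $\sh{(13)2}$ is the span of all $(x_1*_ex_3)*_fx_2$. Exchanging the two factors of any product does not alter such a subspace. Thus $\calO(3)$ is the sum of
\[
T_1=\sh{1(23)},\qquad T_2=\sh{(13)2},\qquad T_3=\sh{(12)3},
\]
and a permutation $\sigma\in S_3$ of the variables maps $T_i$ onto $T_{\sigma(i)}$. We shall use the surjective linear maps $\ell\colon E\otimes E\to T_3$ and $r\colon E\otimes E\to T_1$ given by
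\[
\ell(e\otimes f)=(x_1*_ex_2)*_fx_3,\qquad r(e\otimes f)=x_1*_e(x_2*_fx_3).
\]

\subsection{Free generators}

The following observation is standard.

\begin{lemma}\label{lm:free}
If elements $u_1,\ldots,u_n$ of a free algebra $S$ of $\M$ are linearly independent modulo $S^2$, then the homomorphism $F(t_1,\ldots,t_n)\to S$, $t_i\mapsto u_i$, is injective.
\end{lemma}

\begin{proof}
Grade $S$ using a set of free generators. The components of degree one of the $u_i$ are linearly independent. Hence, sending the free generators to suitable linear combinations of the $t_i$, we obtain a homomorphism $S\to F(t_1,\ldots,t_n)$ which maps each $u_i$ to $t_i$ plus terms of higher degree. The composite endomorphism of $F(t_1,\ldots,t_n)$ preserves the lowest component of every non-zero element, so it is injective.
\end{proof}

\section{Preliminary analysis}\label{sec:analysis}

The goal of this section is to turn the two hypotheses into a single equation. For an operator $W$ on $E\otimes E$, we write $W_{ij}$ for the operator on $E^{\otimes3}$ that acts as $W$ on the factors $i$ and $j$.

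\begin{proposition}\label{prop:pentagon}
Let $\M$ be a Nielsen--Schreier 2-variety. Then $\ell$ and $r$ are bijective, and $\calO(3)=T_i\oplus T_j$ for all $i\ne j$. Moreover, there is an invertible operator $W$ on $E\otimes E$ such that
\begin{equation}\label{eq:W}
\ell(w)\equiv r(Ww)\pmod{T_2}\qquad\text{for all }w\in E\otimes E,
\end{equation}
and it satisfies the pentagon equation
\begin{equation}\label{eq:pentagon}
W_{23}W_{13}W_{12}=W_{12}W_{23}.
\end{equation}
\end{proposition}

Each hypothesis contributes one lemma. The first of them implies the bound $\dim\calO(n)\ge m^{n-1}(n-1)!$ of~\cite{DU,DG}; we prove it directly from the definition.

\begin{lemma}\label{lm:combs}
Let $\M$ be a Nielsen--Schreier variety, $\mathcal{E}$ a basis of $E$, $X$ a finite set, and $y\notin X$. For each $n\ge1$, the \emph{left combs} of length $n$,
\[
(\cdots((y*_{e_1}z_1)*_{e_2}z_2)\cdots)*_{e_n}z_n\qquad(e_i\in\mathcal{E},\ z_i\in X),
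\]
are linearly independent in $F(X\cup\{y\})$.
\end{lemma}

\begin{proof}
For $n=1$, this follows from the definition of $E$ and the grading. Let $Y$ be the set of left combs of length one, and let $S$ be the subalgebra generated by $X\cup Y$. A product of two or more elements of $X\cup Y$ either has degree at least three, or has degree two and does not involve $y$. No element of $X\cup Y$ has such a multidegree, so $X\cup Y$ is linearly independent modulo $S^2$. Since $S$ is free, Lemma~\ref{lm:free} identifies $S$ with $F(X\cup Y)$.

For $n>1$, a left comb of length $n$ starting with $y$ is a left comb of length $n-1$ starting with one of the free generators $u\in Y$. Those with the same $u$ are linearly independent by induction, and those with different $u$ have different multidegrees in $F(X\cup Y)$.
\end{proof}

The second lemma is one half of Anderson's description of 2-varieties~\cite{And}.

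\begin{lemma}\label{lm:2var}
If $\M$ is a 2-variety, then $\sh{1(23)}\subseteq\sh{(12)3}+\sh{(13)2}$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $F(x_1,x_2,x_3)$ spanned by the monomials that involve $x_2$ or~$x_3$. The ideal $I^2$ contains every $x_2*_fx_3$, and therefore contains $\sh{1(23)}$. On the other hand, the multilinear component of $I^2$ is spanned by products having $x_2$ in one factor and $x_3$ in the other, and these lie in $\sh{(12)3}+\sh{(13)2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pentagon}]
Lemma~\ref{lm:combs} with $y=x_1$ shows that $\ell$ is bijective and that $T_2\cap T_3=0$. By Lemma~\ref{lm:2var}, we get $\calO(3)=T_2\oplus T_3$. Permuting the variables, we see that $\calO(3)=T_i\oplus T_j$ for all $i\ne j$, and that the map $r\colon e\otimes f\mapsto(x_2*_fx_3)*_{\bar e}x_1$ is bijective. So both $\ell$ and $r$ induce isomorphisms $E\otimes E\to\calO(3)/T_2$, and \eqref{eq:W} defines an invertible operator $W$.

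Let $p_1,\ldots,p_5\colon E^{\otimes3}\to\calO(4)$ send $e\otimes f\otimes g$ to $x_1*_ex_2*_fx_3*_gx_4$, bracketed respectively as
\[
((12)3)4,\qquad(1(23))4,\qquad1((23)4),\qquad1(2(34)),\qquad(12)(34).
\]
Since \eqref{eq:W} is an identity of $\M$, it lets us pass from the shape $(ab)c$ to the shape $a(bc)$ for any elements $a,b,c$, with an error of the shape $(ac)b$. Applied to the triples in the first column below, it shows that the map in the second column takes values in the subspace in the third.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
a,\ b,\ c&\text{map}&\text{error}&\text{contained in}\\ \hline
x_1,\ x_2,\ x_3&p_1-p_2W_{12}&\sh{((13)2)4}&C_{324}\\
x_1,\ x_2*_fx_3,\ x_4&p_2-p_3W_{13}&\sh{(14)(23)}&C_{423}+C_{432}\\
x_2,\ x_3,\ x_4&p_3-p_4W_{23}&\sh{1((24)3)}&C_{243}+C_{423}+C_{324}+C_{342}\\
x_1*_ex_2,\ x_3,\ x_4&p_1-p_5W_{23}&\sh{((12)4)3}&C_{243}\\
x_1,\ x_2,\ x_3*_gx_4&p_5-p_4W_{12}&\sh{(1(34))2}&C_{342}+C_{432}
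\end{array}
\]
Here $C_{ijk}=\sh{((1i)j)k}$, and the last column follows from Lemma~\ref{lm:2var}; in the third row, that lemma first gives $\sh{1((24)3)}\subseteq\sh{(1(24))3}+\sh{(13)(24)}$, and is then applied to both summands.

The subspace $C_{234}$ does not occur in the table. Hence, modulo the sum $N$ of the other five subspaces $C_{ijk}$, we have
\[
p_4W_{23}W_{13}W_{12}\equiv p_1\equiv p_4W_{12}W_{23}.
\]
By Lemma~\ref{lm:combs}, the map $E^{\otimes3}\to\calO(4)/N$ induced by $p_1$ is injective. As $W$ is invertible, so is the map induced by $p_4$, and cancelling it gives~\eqref{eq:pentagon}.
\end{proof}

\section{Elimination of the two-dimensional case}\label{sec:proof}

We now come to the step for which a computer is used in~\cite{DG}.

\begin{proposition}\label{prop:dim}
If $\M$ is a Nielsen--Schreier 2-variety, then $\dim E=1$.
\end{proposition}

Let $W$ be as in Proposition~\ref{prop:pentagon}. Call a subspace $D\subseteq E$ \emph{stable} if $W$ maps $D\otimes E$ into, and hence onto, itself. We first show that the symmetry between the three variables restricts the dimension of such a subspace.

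\begin{lemma}\label{lm:divides}
If $D$ is stable, then $m$ divides $(\dim D)^2$.
\end{lemma}

\begin{proof}
Consider the space of relations
\[
R=\{(t_1,t_2,t_3)\in T_1\times T_2\times T_3\mid t_1+t_2+t_3=0\}.
\]
The group $S_3$ acts on $R$ by permuting the variables, and the components accordingly. For $\{i,j,k\}=\{1,2,3\}$, let $R_i\subseteq R$ consist of the triples in which $t_i$ lies in the span of the elements $x_i*_e(x_j*_fx_k)$ with $e\in D$ and $f\in E$. The order of $j$ and $k$ is immaterial, so $\sigma R_i=R_{\sigma(i)}$ for all $\sigma\in S_3$.

Since $\calO(3)=T_1\oplus T_2$, for each $w\in E\otimes E$ there is exactly one triple in $R$ with $t_3=\ell(w)$. We use this to identify $R$ with $E\otimes E$, and claim that
\[
R_1=D\otimes E,\qquad R_2=\bar D\otimes E,\qquad R_3=E\otimes\bar D.
\]
Indeed, by~\eqref{eq:W} the triple corresponding to $w$ has $t_1=-r(Ww)$, so $R_1=W^{-1}(D\otimes E)=D\otimes E$. The transposition $(1\,2)$ maps $R_1$ onto $R_2$ and acts by $e\otimes f\mapsto\bar e\otimes f$, which gives the second formula. The third holds because $x_3*_e(x_1*_fx_2)=\ell(f\otimes\bar e)$.

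Now the transposition $(2\,3)$ maps $R_1\cap R_2=(D\cap\bar D)\otimes E$ onto $R_1\cap R_3=D\otimes\bar D$. Therefore $m\dim(D\cap\bar D)=(\dim D)^2$.
\end{proof}

The pentagon equation, for its part, supplies stable subspaces. The algebra $A$ and the functional $\varepsilon$ below are the Hopf algebra of~\cite{BS,Dav,Mil} and its counit, and the use of the Cayley--Hamilton theorem follows~\cite[Sec.~5]{Dav}.

\begin{lemma}\label{lm:stable}
There are stable subspaces $D\subset D'$ of $E$ with $\dim D'=\dim D+1$.
\end{lemma}

\begin{proof}
Write $W=\sum_ia_i\otimes b_i$ with $a_i,b_i\in\End(E)$, using as few terms as possible. Then the $a_i$ form a basis of their span $A$, and the $b_i$ form a basis of their span $B$. Equation~\eqref{eq:pentagon} can be written as $W_{13}W_{12}=W_{23}^{-1}W_{12}W_{23}$ and as $W_{23}W_{13}=W_{12}W_{23}W_{12}^{-1}$, that is,
\begin{align}
\sum_{i,j}a_ia_j\otimes b_j\otimes b_i&=\sum_ka_k\otimes W^{-1}(b_k\otimes1)W,\label{eq:A}\\
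\sum_{i,j}a_j\otimes a_i\otimes b_ib_j&=\sum_kW(1\otimes a_k)W^{-1}\otimes b_k.\label{eq:B}
\end{align}
As the $b_j\otimes b_i$ are linearly independent, \eqref{eq:A} shows that $a_ia_j\in A$; likewise, \eqref{eq:B} shows that $b_ib_j\in B$. So $A\otimes B$ contains all positive powers of $W$. Since $W$ is invertible, the Cayley--Hamilton theorem gives $1\otimes1\in A\otimes B$, whence $1\in A$ and $1\in B$.

Define a non-zero linear functional $\varepsilon$ on $A$ by $\sum_k\varepsilon(a_k)b_k=1$. Applying $\varepsilon$ to the first tensor factor in~\eqref{eq:A}, we find
\[
\sum_{i,j}\varepsilon(a_ia_j)\,b_j\otimes b_i=W^{-1}(1\otimes1)W=1\otimes1=\sum_{i,j}\varepsilon(a_i)\varepsilon(a_j)\,b_j\otimes b_i.
\]
Thus $\varepsilon$ is multiplicative, and the left $A$-module $A$ has a one-dimensional quotient. But $A$ is a submodule of $\End(E)\cong E^{\oplus m}$. By the Jordan--H\"older theorem, the $A$-module $E$ has a one-dimensional composition factor $D'/D$. Finally, every $A$-submodule of $E$ is stable, since $W\in A\otimes B$.
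\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
By Lemmas~\ref{lm:divides} and~\ref{lm:stable}, there is an integer $d\ge0$ such that $m$ divides both $d^2$ and $(d+1)^2$. These numbers are coprime, so $m=1$.
\end{proof}

\begin{theorem}\label{th:main}
A non-trivial variety $\M$ of non-associative algebras is a Nielsen--Schreier 2-variety if and only if it is the variety of all Lie algebras.
\end{theorem}

\begin{proof}
The Jacobi identity shows that the square of an ideal of a Lie algebra is an ideal, and subalgebras of free Lie algebras over a field are free by the Shirshov--Witt theorem~\cite{Shi,Witt}.

Conversely, let $\M$ be a Nielsen--Schreier 2-variety. By Proposition~\ref{prop:dim}, we have $x_2x_1=\eta\,x_1x_2$ with $\eta=\pm1$, and $W$ is a non-zero scalar. Equation~\eqref{eq:pentagon} reads $W^3=W^2$, so $W=1$. Put
\[
t_1=x_1(x_2x_3),\qquad t_2=(x_1x_3)x_2,\qquad t_3=(x_1x_2)x_3.
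\]
By Proposition~\ref{prop:pentagon}, $t_1$ and $t_2$ are linearly independent, and $t_3=t_1+\lambda t_2$ for some $\lambda\in\Bbbk$. Exchanging $x_1$ and $x_2$ and dividing by $\eta$ gives $t_3=t_2+\lambda t_1$, so $\lambda=1$. Exchanging $x_2$ and $x_3$ in $t_3=t_1+t_2$ gives $t_2=\eta t_1+t_3$, so $\eta=-1$. Thus $\M$ satisfies
\begin{equation}\label{eq:Lie}
x_1x_2=-x_2x_1,\qquad x_1(x_2x_3)=(x_1x_2)x_3-(x_1x_3)x_2,
\end{equation}
and consists of Lie algebras.

Using~\eqref{eq:Lie}, one can rewrite any multilinear polynomial as a linear combination of left combs starting with $x_1$. By Lemma~\ref{lm:combs}, such a combination is an identity of $\M$ only if all its coefficients vanish. Hence every multilinear identity of $\M$ follows from~\eqref{eq:Lie}, and $\M$ contains all Lie algebras.
\end{proof}

\begin{remark}
The same argument proves a little more.

(a) We used that $m$ is finite, but not that $m\le2$. Suppose that $\M$ has finitely many bilinear operations, not all zero, and that $I^2$ is formed using all of them. Then the proof applies without change: a Nielsen--Schreier 2-variety is the variety of Lie algebras, with each operation a fixed multiple of the bracket.

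(b) Up to~\eqref{eq:Lie}, the assumption on $\Bbbk$ served only to provide the grading by multidegree, which exists over any infinite field. Over such a field one concludes as follows. If $xx\ne0$ in $F(x,y)$, then $y$ and $xx$ are linearly independent modulo the square of the subalgebra they generate, so they generate it freely by Lemma~\ref{lm:free}. This is impossible, as $y(xx)=0$ by~\eqref{eq:Lie}. So $\M$ consists of Lie algebras, even in characteristic two. Next, let $q$ be a non-zero Lie polynomial not involving $y$. By~\eqref{eq:Lie}, $yq$ is a linear combination of left combs whose coefficients are those of the image of $q$ in the free associative algebra. That image is non-zero by the Poincar\'e--Birkhoff--Witt theorem, so Lemma~\ref{lm:combs} shows that $q$ is not an identity of $\M$.
\end{remark}

\end{document}
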